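\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\ad}{ad}
\def\IC{{\mathbb C}}
\def\cS{{\mathcal S}}
\def\cL{{\mathcal L}}
\def\cM{{\mathcal M}}
\def\fs{{\mathfrak s}}
\def\ft{{\mathfrak t}}
\def\ve{\varepsilon}

\begin{document}
\title{Ranks of extreme states with several prescribed reduced states}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For density matrices $\sigma_1,\dots,\sigma_p$ of ranks $n_1,\dots,n_p$, let $\cS$ be the compact convex set of $p$-partite states having them as reduced states. An extreme point of $\cS$ has rank at most $\sqrt N$, where $N=n_1^2+\cdots+n_p^2-p+1$. For $p=2$ this is Parthasarathy's bound, which has been shown to be attained only for special dimensions and special reduced states. We determine the ranks of the extreme points for all $p$ and all $\sigma_1,\dots,\sigma_p$. They are the integers from the minimum rank in $\cS$ to $\lfloor\sqrt N\rfloor$, except that rank two is missing for the pairs $(I_2/2,I_2/2)$ and $(I_3/3,I_3/3)$. This answers a question of Rudolph and a problem of Li, Poon and Wang, and gives all Choi ranks of extreme unital channels. An extension and some open problems are discussed.
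\end{abstract}

\section{Introduction}

A state of an $n$-level quantum system is a positive semidefinite $n\times n$ matrix of trace one. Denote the set of these matrices by $D(n)$. A state $\rho$ of a system with $p$ parts determines a reduced state of each part, obtained by tracing out the other parts. For given states $\sigma_1,\dots,\sigma_p$, consider the compact convex set
$$\cS=\cS(\sigma_1,\dots,\sigma_p)=\{\rho:\ \rho \hbox{ is a state with reduced states }\sigma_1,\dots,\sigma_p\}.$$
Up to normalization, $\cS(I_n/n,I_n/n)$ is the set of Choi matrices of the unital channels on $n\times n$ matrices. Put
$$n_i=\rank\sigma_i,\qquad N=n_1^2+\cdots+n_p^2-p+1,\qquad k_0=\min\{\rank\rho:\rho\in\cS\}.$$

An extreme point of $\cS$ has rank at most $\sqrt N$. This is due to Parthasarathy \cite{Pa} for $p=2$; see \cite{Ch} for multipartite systems. Li, Poon and Wang \cite{LPW} found all ranks of extreme points when just one reduced state of a bipartite system is prescribed. For $p=2$, the following problems were posed in \cite{Ru} and \cite[Section 5]{LPW}, respectively.

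\begin{problem}
Does $\cS$ have an extreme point of rank $\lfloor\sqrt N\rfloor$?
\end{problem}

\begin{problem}
Which integers are ranks of extreme points of $\cS$?
\end{problem}

We solve both problems for every $p$. In Section 2, we find the ranks of the elements of $\cS$ and show that the equations defining $\cS$ have nonsingular solutions of the ranks we need. Section 3 contains dimension estimates. In Section 4, we prove that, apart from two exceptions, $\cS$ has an extreme point of rank $k$ exactly when
$$k_0\le k\le\sqrt N .$$
In Section 5, we allow an additional unconstrained system and obtain a statement containing the theorem of \cite{LPW} on extreme points.

Earlier work on Problem 1.1 proceeds by explicit examples with $p=2$. The answer is negative for $(I_2/2,I_2/2)$; see \cite{LS,Pa}. For $(I_n/n,I_n/n)$, it is positive when $n=3,4$ by Ohno \cite{Oh}, and when $n=5,9,12$ or $n=5j$ with $3\le j\le14$ by Devendra, Dey and Dey \cite{DDD}. The latter authors also treat particular pairs of sizes $(3,4)$ and $(2,n)$. Bala and Rana \cite{BR} treat one pair of size $(6,6)$, and one pair of each size $(m,n)$ with $m<n=\lfloor\sqrt N\rfloor$; their paper has a table of the known cases. For $p=2$, the ranks of all elements of $\cS$ and a finite algorithm for $k_0$ are given in \cite{LPW2}. These results do not settle questions such as the following, which we answer in Section 5.
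\begin{enumerate}
\item What are the Choi ranks of the extreme unital channels on $7\times 7$ matrices?
\item Does $\cS(I_4/4,I_7/7)$ have an extreme point of rank $8=\sqrt N$?
\item What are the ranks of the extreme points for $p\ge3$ maximally mixed qubits?
\end{enumerate}
Our approach is to bound the dimension of the set of non-extreme states of a given rank. For channels, that is, for one prescribed reduced state, generic extremality was studied by Friedland and Loewy \cite{FL}.

We end the introduction with conventions and notation. Every $\rho\in\cS$ is supported on the tensor product of the ranges of the $\sigma_i$. A pure $\sigma_i$ can thus be discarded without changing $N$ or any rank. If at most one $\sigma_i$ remains, then $\cS$ is a single state of rank $\sqrt N$. So, in Sections 2--4, we assume that
$$p\ge2,\qquad \sigma_i\in D(n_i)\hbox{ is invertible},\qquad 2\le n_1\le\cdots\le n_p,$$
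and we write
$$n=n_p,\qquad m=n_1\cdots n_{p-1},\qquad d=mn.$$
Let $M_{d,k}$ be the space of complex $d\times k$ matrices, with the real inner product ${\rm Re}\tr(A^*B)$, and let $H_k$ be the space of $k\times k$ Hermitian matrices. A \emph{local matrix} is a matrix
$$X=\sum_{i=1}^p I\otimes\cdots\otimes X_i\otimes\cdots\otimes I,\qquad X_i\in M_{n_i,n_i}.$$
The local matrices form a complex space $\cL$ of dimension $N$. Its Hermitian part is denoted by $\cL_h$. Put $\chi(X)=\sum_i\tr(\sigma_iX_i)$. A positive semidefinite $\rho$ lies in $\cS$ if and only if $\tr(\rho X)=\chi(X)$ for all $X\in\cL$. Finally, $G$ is the group of invertible matrices $g_1\otimes\cdots\otimes g_p$. We use the standard properties of the dimension of semialgebraic sets \cite[Section 2.8]{BCR} without comment.

\section{Ranks of elements in $\cS(\sigma_1,\dots,\sigma_p)$}

For a matrix $Z$ with $d$ rows, let $\Phi(Z)$ be the functional $X\mapsto\tr(Z^*XZ)$ on $\cL_h$. Put
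$$\cM_k=\{Z\in M_{d,k}:ZZ^*\in\cS\}=\{Z\in M_{d,k}:\Phi(Z)=\chi\}.$$
The derivative $\Phi'(Z)\Delta$ is the functional $X\mapsto2\,{\rm Re}\tr(\Delta^*XZ)$. Hence $\Phi'(Z)$ is onto if and only if $XZ\ne0$ for every nonzero $X\in\cL_h$. In that case we call $Z$ \emph{regular}.

The set $\cM_k^\circ$ of regular points of $\cM_k$, if nonempty, is a real manifold of dimension $2dk-N$, and its normal space at $Z$ is $\cL_hZ$. We call a semialgebraic subset of $\cM_k$ \emph{thin} if its dimension is less than $2dk-N$.

\begin{lemma}\label{generic}
A $G$-invariant semialgebraic subset of $M_{d,k}$ of real dimension less than $2dk$ meets $\cM_k^\circ$ in a thin set. In particular, if $k\le d$, the matrices of rank less than $k$ in $\cM_k^\circ$ form a thin set.
\end{lemma}

\begin{proof}
Otherwise the subset contains a neighborhood in $\cM_k^\circ$ of some $Z$. The map $(X,Z')\mapsto e^XZ'$ from $\cL_h\times\cM_k^\circ$ to $M_{d,k}$ has invertible derivative at $(0,Z)$. Since $e^X\in G$, the subset then has interior points in $M_{d,k}$, a contradiction.
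\end{proof}

To find regular points, we examine the symmetries of a given $Z_0\in\cM_l$. Let
$$\fs_h=\{X\in\cL_h:XZ_0=0\},\qquad \fs=\fs_h+i\fs_h.$$
Then $i\fs_h$ is the Lie algebra of the compact group of unitary matrices in $G$ fixing $Z_0$. So $\fs$ is the Lie algebra of a connected reductive group $G_0\subseteq G$. Write $\nu(\cdot)$ for the number of negative eigenvalues, counted with multiplicity.

\begin{lemma}\label{index}
Exclude the case in which $p=2$, $\sigma_1=\sigma_2=I_n/n$ and $\rank Z_0=1$. Then $\nu(X)>\nu(\ad X|_\fs)$ for every nonzero $X\in\fs_h$.
\end{lemma}

\begin{proof}
The invertibility of the $\sigma_i$ has two consequences.
\begin{itemize}
\item[(i)] An element of $\fs$ acting in only one factor is zero, because $\tr(\sigma_iX_i^*X_i)=0$.
\item[(ii)] A positive semidefinite $X\in\fs_h$ is zero, because all its $X_i$ can be taken positive semidefinite and $\chi(X)=0$.
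\end{itemize}

With the normalization $\tr X_i=0$ for $i<p$, each $U_i=\IC^{n_i}$ is a completely reducible $\fs$-module, and $U=\IC^d$ is their tensor product. Let $V_i=\bigotimes_{j\ne i}U_j$. The columns of $Z_0$ are invariant vectors, so they define module maps $V_i^*\to U_i$. Their images span $U_i$ because $\sigma_i$ is invertible. Therefore $U$ contains $E\otimes E^*$ for each irreducible summand $E$ of $U_i$.

Every simple ideal of $\fs$ acts nontrivially on some such $E$, and so it occurs as a submodule of $E\otimes E^*$. Different simple ideals are non-isomorphic modules. Thus
$$U\cong[\fs,\fs]\oplus U'$$
for some module $U'$, and we must show that $X$ has a negative eigenvalue on $U'$.

Suppose it has none. Write $X=X_c+X'$, with $X_c\in\fs_h$ central and $X'\in[\fs,\fs]$. On each irreducible summand of $U'$, the matrix $X_c$ is scalar and $X'$ has trace zero. Also, $X_c$ acts as zero on $[\fs,\fs]$. So $X_c$ is positive semidefinite, and $X_c=0$ by (ii). Now $X$ has trace zero on $U'$, so it vanishes there. The ideal of $\fs$ annihilating $U'$ therefore contains a simple ideal $\ft$. As a $\ft$-module, $U$ has exactly one nontrivial irreducible summand.

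By (i), at least two of the $U_i$ are nontrivial $\ft$-modules, so every $V_j$ is nontrivial. If some $U_j$ were reducible under $\ft$, then $U=U_j\otimes V_j$ would have two nontrivial summands. Hence all $U_j$ are irreducible, and they are nontrivial since $n_j\ge2$. The module $U_1\otimes U_2$ is reducible, because ${\rm End}(U_1)$ and ${\rm End}(U_2)$ both contain the trivial and the adjoint module. For $p\ge3$, this again gives two nontrivial summands of $U$. So $p=2$.

Each $\sigma_i$ commutes with the action of $\ft$, and the columns of $Z_0$ are invariant. By Schur's lemma, both $\sigma_i$ are scalar, $n_1=n_2$, and $\rank Z_0=1$. This is the excluded case.
\end{proof}

\begin{theorem}\label{regular}
If $k>k_0$, then $\cM_k^\circ$ is nonempty, except possibly when $p=k=2$ and $\sigma_1=\sigma_2=I_n/n$.
\end{theorem}

\begin{proof}
Choose $Z_0\in\cM_{k-1}$, using zero columns if necessary. If $p=2$ and $\sigma_1=\sigma_2=I_n/n$, then $k\ge3$, and we take $Z_0Z_0^*$ to be the average of two different maximally entangled pure states. Thus Lemma \ref{index} applies. We first find $z\in\IC^d$ such that
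\begin{equation}\label{z}
z^*Xz=0\quad\hbox{and}\quad Xz\ne0\qquad\hbox{for all nonzero }X\in\fs_h .
\end{equation}

By the Hilbert--Mumford criterion \cite[Chapter 2]{MFK}, a vector $z$ has a closed $G_0$-orbit and a finite stabilizer unless $\lim_{t\to0}\gamma(t)z$ exists for a nontrivial one-parameter subgroup $\gamma$ of $G_0$. Each $\gamma$ is conjugate to $t\mapsto t^X$, with $X$ in a fixed maximal abelian subspace of $\fs_h$. So the exceptional vectors lie in the sets $G_0U_X^+$, where $U_X^+$ is the sum of the eigenspaces of $X$ for nonnegative eigenvalues. Only finitely many subspaces $U_X^+$ arise. Each is invariant under a parabolic subgroup of codimension $\nu(\ad X|_\fs)$, so
$$\dim_\IC G_0U_X^+\le d-\nu(X)+\nu(\ad X|_\fs)<d.$$
Hence there is a closed orbit with finite stabilizers. As in \cite{KN}, take $z$ of minimum norm in this orbit. Differentiating $\|e^{tX}z\|^2$ gives the first part of (\ref{z}), and the finiteness of the stabilizer gives the second.

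The range of $\Phi'(Z_0)$ is the annihilator of $\fs_h$. By (\ref{z}), there is $\Delta_0$ with $\Phi'(Z_0)\Delta_0+\Phi(z)=0$. Put
$$F(t,\Delta,w)=\Phi'(Z_0)\Delta+t\,\Phi(\Delta)+\Phi(w),$$
so that $\Phi([Z_0+t\Delta,\sqrt t\,w])=\chi+tF(t,\Delta,w)$ for $t>0$. By (\ref{z}), the matrix $[Z_0,z]$ is regular. This says that the derivative of $F$ in $(\Delta,w)$ is onto at the zero $(0,\Delta_0,z)$. For small $t>0$, the implicit function theorem gives a zero with $(\Delta,w)$ close to $(\Delta_0,z)$. Then $[Z_0+t\Delta,w]$ is regular, and hence $[Z_0+t\Delta,\sqrt t\,w]\in\cM_k^\circ$.
\end{proof}

Combining this with Lemma \ref{generic}, and using the rank two state above in the exceptional case, we get the following. For $p=2$, it was proved in \cite{LPW2}.

\begin{corollary}
The set $\cS$ has an element of rank $k$ if and only if $k_0\le k\le d$.
\end{corollary}

\section{Local matrices of low rank}

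For integers $0\le r<d$, let
$$\delta(r)=\dim_\IC\{X\in\cL:\rank X\le r\}.$$
Since $I\in\cL$, we have $\delta(r)\le N-1$.

For a square matrix $A$, let $o(A)$ be the dimension of its similarity class. Its \emph{Weyr numbers} are $a_{\lambda j}=\dim\ker(A-\lambda I)^j-\dim\ker(A-\lambda I)^{j-1}$. If $B$ has Weyr numbers $b_{\lambda j}$, the formula of Cecioni and Frobenius \cite[Chapter VIII]{Ga} states that
\begin{equation}\label{CF}
\dim\ker(A\otimes I-I\otimes B)=\sum_{\lambda,j}a_{\lambda j}b_{\lambda j}.
\end{equation}
Let $A$ and $B$ have sizes $\alpha$ and $\beta$. Then (\ref{CF}) gives $o(A)=\alpha^2-\sum a_{\lambda j}^2$, and hence
\begin{equation}\label{square}
\frac{o(A)}{\alpha^2}+\frac{o(B)}{\beta^2}+\sum_{\lambda,j}\Big(\frac{a_{\lambda j}}\alpha-\frac{b_{\lambda j}}\beta\Big)^2=\frac{2\rank(A\otimes I-I\otimes B)}{\alpha\beta}.
\end{equation}

\begin{proposition}\label{delta}
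We have $\delta(r)\le cr$ for $0\le r<d$, with
\begin{itemize}
\item[\rm(a)] $c=\big(\max\{2n^2,\sum_in_i^2\}+\sum_in_i\big)/d$ in general;
\item[\rm(b)] $c=2n/m+1/n$ if $p=2$.
\end{itemize}
\end{proposition}

\begin{proof}
Let $\rank X\le r$ and $\theta=r/d$. Triangularize all components of $X$ except $X_i$, or except $X_i$ and $X_j$. The rank of a block triangular matrix is at least the sum of the ranks of its diagonal blocks. Taking a diagonal block of least rank, and using (\ref{square}) in the second case, we get
\begin{equation}\label{blocks}
\min_\lambda\rank(X_i-\lambda I)\le\theta n_i,\qquad \frac{o(X_i)}{n_i^2}+\frac{o(X_j)}{n_j^2}\le2\theta\quad(i\ne j).
\end{equation}
In particular, the number $t_i$ of distinct eigenvalues of $X_i$ satisfies $t_i-1\le\theta n_i$.

(a) A singular $X$ is determined, up to finitely many choices, by its components modulo scalars. So the singular $X$ whose components have given Jordan patterns, with the eigenvalues left free, form a set of dimension at most $\sum_i(o(X_i)+t_i-1)$.

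Let $Q=\sum n_i^2$, and let $x=o(X_j)/n_j^2$ be the largest of the ratios $o(X_i)/n_i^2$. If $x\le\theta$, then $\sum o(X_i)\le\theta Q$. Otherwise $\theta<x\le2\theta$, and
$$\sum_i o(X_i)\le n_j^2x+(Q-n_j^2)(2\theta-x)\le\theta\max\{Q,2n^2\},$$
because the middle expression is affine in $x$. This proves (a).

(b) Write $X=A\otimes I-I\otimes B$. Suppose that $u$ distinct eigenvalues are common to $A$ and $B$, and that $v$ belong to just one of them. For given Jordan patterns and given coincidences of eigenvalues, these $X$ form a set of dimension at most $o(A)+o(B)+u+v-1$. Multiply (\ref{square}) by $n^2$. Since $m\le n$, each of the $v$ unshared eigenvalues contributes at least $1$ to the sum of squares. Hence $o(A)+o(B)+v\le2nr/m$. Finally, $u-1\le t_1-1\le r/n$.
\end{proof}

Three small systems need sharper estimates.

\begin{lemma}\label{small}
\begin{itemize}
\item[\rm(a)] For dimensions $(3,3)$, a nonzero local matrix has rank at least $3$, and $\delta(3)\le5$.
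\item[\rm(b)] For dimensions $(2,2,3)$, we have $\delta(r)\le\min\{2r,r+5\}$.
\item[\rm(c)] For dimensions $(2,2,2)$, we have $\delta(r)\le3r/2$.
\end{itemize}
\end{lemma}

\begin{proof}
By (\ref{blocks}), a nonzero local matrix always has rank at least $m$.

(a) If $r=3$, then $o(X_1)+o(X_2)\le6$. A nonscalar $3\times3$ matrix $A$ has $o(A)\ge4$, so one component is scalar. Thus $X$ is given by a $3\times3$ matrix of rank at most one, and these form a set of dimension $5$.

(b) By the first part of (\ref{blocks}), $\delta(5)\le5$ and $\delta(7)\le3+3+5=11$. Modulo scalars, $\cL$ has dimension $14$ and its general element has simple eigenvalues. So $\delta(8)\le13$. For $r\ge9$, use $\delta(r)\le14$.

(c) Since $\delta(r)\le9$, it suffices to show that $\delta(4)\le6$ and $\delta(5)\le7$. The singular $X$ with a scalar component form a set of dimension at most $6$. Suppose that no $X_i$ is scalar. The nonzero Weyr numbers of $X_3$ are then $1,1$. Those of $X_1\otimes I+I\otimes X_2$ are $2,1,1$ if the characteristic polynomials of $X_1$ and $X_2$ have equal discriminants, and $1,1,1,1$ otherwise. By (\ref{CF}) and symmetry, $\rank X\ge5$, with equality only if all three discriminants agree. The singular $X$ satisfying this condition form a set of dimension $7$.
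\end{proof}

\section{Ranks of extreme points}

Our main result is the following.

\begin{theorem}\label{main}
The set $\cS(\sigma_1,\dots,\sigma_p)$ has an extreme point of rank $k$ if and only if
$$k_0\le k\le\sqrt{n_1^2+\cdots+n_p^2-p+1},$$
with exactly two exceptions: $\cS(I_2/2,I_2/2)$ and $\cS(I_3/3,I_3/3)$ have no extreme point of rank $2$.
\end{theorem}

\begin{corollary}\label{cor}
The bound $\lfloor\sqrt N\rfloor$ is attained for all reduced states other than the pair $(I_2/2,I_2/2)$. The Choi ranks of the extreme points of the set of unital channels on $n\times n$ matrices are $1$ for $n=2$; are $1,3,4$ for $n=3$; and are $1,2,\dots,\lfloor\sqrt{2n^2-1}\rfloor$ for $n\ge4$.
\end{corollary}

We prepare for the proof with several criteria. A \emph{relation} for $Z\in M_{d,k}$ is a nonzero $H\in H_k$ such that
$$\tr(Z^*XZH)=0\quad\hbox{for all }X\in\cL.$$
Equivalently, all $p$ reduced matrices of $ZHZ^*$ vanish. A relation for $Z\in\cM_k$ is never scalar. The next lemma is a standard form of Choi's criterion; see \cite{C,LS,Ru,LPW}.

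\begin{lemma}\label{crit}
Let $Z\in\cM_k$. Then $ZZ^*$ is an extreme point of $\cS$ of rank $k$ if and only if $Z$ has no relation. In that case $k^2\le N$. Every element of $\cS$ of rank $k_0$ is extreme.
\end{lemma}

\begin{proof}
If $Zv=0$ with $v\ne0$, then $vv^*$ is a relation. Let $\rank Z=k$. The Hermitian $\xi$ for which $ZZ^*\pm t\xi$ is positive semidefinite for small $t$ are the matrices $ZHZ^*$ with $H\in H_k$. This proves the first claim. The second holds because relations are defined by $N$ real linear equations on $H_k$. Finally, if $H$ is a relation, then $Z(I+tH)Z^*$ is an element of $\cS$ of smaller rank for a suitable real $t$.
\end{proof}

For $k=n$ there is a direct construction. Mixtures of product vectors of this kind were used in \cite{DLP} to produce states of low rank.

\begin{proposition}\label{kn}
If at most one $\sigma_i$ equals $I_n/n$, then $\cS$ has an extreme point of rank $n$.
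\end{proposition}

\begin{proof}
Reorder the factors so that $\sigma_i\ne I_n/n$ for $i<p$. Every Hermitian matrix is unitarily similar to one with constant diagonal \cite{H}. So there is an $n\times n$ matrix $\Gamma_i$ with unit diagonal that is unitarily similar to $n\sigma_i\oplus0$. Choose it with as many nonzero entries as possible. We claim that for $i<p$, the matrix $\Gamma=\Gamma_i$ has no zero entry.

Suppose otherwise. Since $\Gamma\ne I$, there are distinct $j,l,q$ with $\alpha=\Gamma_{jq}\ne0$ and $\gamma=\Gamma_{lj}=0$. Put $\beta=\Gamma_{ql}$. The principal submatrix on these indices has simple eigenvalues, which depend only on $|\alpha|^2+|\beta|^2+|\gamma|^2$ and ${\rm Re}(\alpha\beta\gamma)$. We can preserve both quantities while making $\gamma$ small and nonzero and shrinking $\alpha$ slightly. This change is a similarity by a unitary matrix close to $I_3$. Applied to $\Gamma$, it keeps the diagonal and increases the number of nonzero entries, a contradiction.

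Each $\Gamma_i$ is the Gram matrix of unit vectors $x_{i1},\dots,x_{in}\in\IC^{n_i}$ with $\sum_jx_{ij}x_{ij}^*=n\sigma_i$. Let $Z$ have columns $n^{-1/2}x_{1j}\otimes\cdots\otimes x_{pj}$. Then $Z\in\cM_n$, and for $H=(h_{jl})$ the last reduced matrix of $ZHZ^*$ is
$$\frac1n\sum_{j,l}h_{jl}\Big(\prod_{i<p}x_{il}^*x_{ij}\Big)x_{pj}x_{pl}^* .$$
The products are nonzero and $x_{p1},\dots,x_{pn}$ is a basis. So $Z$ has no relation.
\end{proof}

The next criterion is effective when the last system is much larger than the others.

\begin{proposition}\label{A}
Suppose $\cM_k^\circ\ne\emptyset$. Then $\cS$ has an extreme point of rank $k$ if
$$\hbox{\rm(a)}\ \ k^2\le2n^2-N,\qquad\hbox{or}\qquad\hbox{\rm(b)}\ \ k=3\hbox{ and }3\le m<n.$$
\end{proposition}

\begin{proof}
Rearrange $Z$ as the $mk\times n$ matrix $\hat Z$ with $\hat Z_{(a,l),b}=Z_{(a,b),l}$. The last reduced matrix of $ZHZ^*$ is the transpose of $\hat Z^*(I_m\otimes H^t)\hat Z$.

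For a subspace $E\subseteq\IC^k$ of dimension $h$ with orthogonal projection $P_E$, put $q=\rank((I_m\otimes P_E)\hat Z)$. For fixed $E$ and $q$, the corresponding $Z$ have complex codimension $(n-q)(mh-q)$ in $M_{d,k}$. The subspaces $E$ form a family of complex dimension $h(k-h)$, and $q$ is unchanged by $G$. By Lemma \ref{generic}, after discarding a thin subset of $\cM_k^\circ$ we have
\begin{equation}\label{q}
(n-q)(mh-q)\le h(k-h)\quad\hbox{for every }E.
\end{equation}

Suppose that a remaining $Z$ has a relation $H$ of rank $h$. Let $E$ be the range of $H^t$ and $R$ the range of $\hat Z$. The projection of $R$ to $\IC^m\otimes E$ has dimension $q$, and the nondegenerate form $I_m\otimes H^t$ on $\IC^m\otimes E$ vanishes on it. Considering the signature of this form, we get $q\le m\lfloor h/2\rfloor$. So (\ref{q}) gives
\begin{equation}\label{q2}
0\le n-q\le2(k-h)/m\le k-h.
\end{equation}

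(a) The matrices with $\hat Z^*\hat Z=\sigma_p^t$ form a manifold of real dimension $2dk-n^2$. It contains $\cM_k$, and it fibers over the Grassmannian of the subspaces $R$. Fix $H$ and $q$. Requiring the projection of $R$ to have dimension $q$ imposes real codimension $2(n-q)(mh-q)$. Requiring the form to vanish on the projection imposes a further $q^2$. By (\ref{q2}) and $mh\ge2q$, the total is at least
$$2(n-q)q+q^2=n^2-(n-q)^2\ge n^2-(k-h)^2 .$$
The Hermitian matrices of rank $h$ and norm one form a set of dimension $k^2-(k-h)^2-1$. Hence the remaining $Z$ having a relation form a set of dimension at most $2dk-2n^2+k^2-1<2dk-N$. So some $Z\in\cM_k^\circ$ has no relation.

(b) If $h=1$, then $q=0$ and $n\le4/m$. If $h=2$ or $3$, then $n=q\le m$. Both are impossible, so no remaining $Z$ has a relation.
\end{proof}

For the other cases we use all the reduced states. Define
$$\ve(x)=\max_{0\le r<d}\,(\delta(r)-xr),\qquad x\ge0.$$
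This function is convex and nonnegative, and $\ve(0)\le N-1$. For $1\le a<k$, put
$$\eta(a)=\begin{cases}2\ve(k/2)&\hbox{if }a\le k/2,\\ \ve(a)+\ve(k-a)&\hbox{if }a>k/2.\end{cases}$$
In the next proof we treat $Z$ and $Z^*$ as independent variables. The resulting count follows the usual method for fibers of complex moment maps; compare \cite{CB}.

\begin{lemma}\label{type}
Let $k_1,\dots,k_t$ be positive integers with sum $k$, where $t\ge2$. Suppose that
\begin{equation}\label{eta}
\eta(a)\le N-k^2+\sum_{j=1}^t(k_j^2-1)\quad\hbox{for each }a\in\{k_1,\dots,k_t\}.
\end{equation}
Then the matrices of rank $k$ in $\cM_k$ having a relation with eigenvalue multiplicities $k_1,\dots,k_t$ form a thin set.
\end{lemma}

\begin{proof}
Fix $H\in H_k$ with distinct eigenvalues $\lambda_1,\dots,\lambda_t$ of these multiplicities. Let $\mathcal B_H$ be the set of $Z\in\cM_k$ of rank $k$ having the relation $H$. With $Z$ ranging over all matrices of rank $k$ in $M_{d,k}$, define
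\begin{align*}
\mathcal C&=\{(Z,W):W\in M_{k,d},\ \tr(W(XZH+YZ))=\chi(Y)\hbox{ for all }X,Y\in\cL\},\\
\mathcal D&=\{(Z,X,Y):X,Y\in\cL,\ XZH+YZ=0\}.
\end{align*}
The set $\mathcal B_H$ is the intersection of the complex variety $\mathcal C$ with the real form $W=Z^*$ of the ambient space. So $\dim_{\mathbb R}\mathcal B_H\le\dim_\IC\mathcal C$. If the fiber of $\mathcal D$ over $Z$ has dimension $f$, then the fiber of $\mathcal C$ over $Z$ is empty or is an affine space of dimension $dk-2N+f$. Hence
$$\dim_{\mathbb R}\mathcal B_H\le dk-2N+\dim_\IC\mathcal D .$$

To estimate $\dim\mathcal D$, we may take $H$ diagonal and split $Z=[Z_1,\dots,Z_t]$ accordingly. The equation becomes $Y_jZ_j=0$ for all $j$, where $Y_j=\lambda_jX+Y$. Since $Z_j\ne0$, we have $r_j=\rank Y_j<d$. Consider the part of $\mathcal D$ on which all $r_j$ are fixed. Relabel so that $r_1\le r_2\le\cdots\le r_t$, and put $a=k_1$. The pair $(X,Y)$ is determined by $(Y_1,Y_2)$, and for each pair, $Z$ lies in a space of dimension $dk-\sum k_jr_j$. So this part has dimension at most
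$$dk+\delta(r_1)+\delta(r_2)-ar_1-(k-a)r_2\le dk+\eta(a).$$
For $a\le k/2$, we have used $ar_1+(k-a)r_2\ge k(r_1+r_2)/2$.

The matrices $H$ of norm one with the given multiplicities form a set of real dimension $k^2-1-\sum(k_j^2-1)$. By (\ref{eta}), the union of the corresponding sets $\mathcal B_H$ has dimension at most $2dk-N-1$.
\end{proof}

For $k\ge2$ and $k^2\le N$, put
$$C_k=\frac{k(N-1)}{N+k^2-2}=\frac k2+\frac{k(N-k^2)}{2(N+k^2-2)} .$$
Then $k/2\le C_k\le k$, and $C_k$ increases with $N$.

\begin{proposition}\label{B}
Suppose $\cM_k^\circ\ne\emptyset$ and $2\le k\le\sqrt N$. If
\begin{equation}\label{eps}
\ve(k)=0\quad\hbox{and}\quad2\ve(k/2)\le N-k^2,
\end{equation}
then $\cS$ has an extreme point of rank $k$. Condition {\rm(\ref{eps})} holds if $\delta(r)\le C_kr$ for all $r<d$.
\end{proposition}

\begin{proof}
By Lemmas \ref{generic}, \ref{crit} and \ref{type}, it suffices to check (\ref{eta}) for all multiplicities. This is immediate for $a\le k/2$. Let $a>k/2$, $h=k-a$ and $w=2h/k$. Convexity gives $\ve(a)\le w\ve(k/2)$ and $\ve(h)\le(1-w)N+w\ve(k/2)$. Hence
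$$\eta(a)\le N-wk^2=N-2hk\le N-k^2+a^2-1,$$
as required. If $\delta(r)\le C_kr$ for all $r<d$, then $\ve(k)=0$ and
$$\delta(r)-\frac{kr}2\le(N-1)\Big(1-\frac k{2C_k}\Big)=\frac{N-k^2}2 .$$
This proves the last claim.
\end{proof}

One case needs an additional idea. For maximally mixed reduced states, it is covered by an example of Ohno \cite{Oh}.

\begin{proposition}\label{334}
If $p=2$, $m=n=3$ and $\cM_4^\circ\ne\emptyset$, then $\cS$ has an extreme point of rank $4$.
\end{proposition}

\begin{proof}
Here $N=17$, and $\delta(r)\le\min\{7r/3,16\}$ by Proposition \ref{delta}(b). Thus $\ve(1)\le9$, $\ve(2)\le2$ and $\ve(3)=0$. So (\ref{eta}) holds for the multiplicities $(3,1)$, $(2,2)$ and $(2,1,1)$.

If $X\in\cL$ has rank $r\ge3$, the $Z\in M_{9,4}$ with $\rank(XZ)\le1$ have complex codimension $3(r-1)$. Up to scalar multiples, such $X$ form a family of dimension at most $4$ if $r=3$, by Lemma \ref{small}(a), and at most $7r/3-1$ if $4\le r\le9$. Both numbers are less than $3(r-1)$. Since $G$ normalizes $\cL$, Lemma \ref{generic} applies to the set of $Z$ with $\rank(XZ)\le1$ for some nonzero $X\in\cL$.

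Removing the closure of a thin set, we obtain a nonempty open set $\mathcal O\subseteq\cM_4^\circ$ on which every relation has simple eigenvalues and $\rank(XZ)\ge2$ for all nonzero $X\in\cL$.

Choose $Z\in\mathcal O$ at which the bilinear form $\beta_Z(X,H)=\tr(Z^*XZH)$ on $\cL_h\times H_4$ has maximum rank. Suppose that $Z$ has a relation $H$. The space $K=\{X\in\cL_h:Z^*XZ=0\}$ is nonzero because $17>16$. Let $X\in K$, and let $Z(t)$ be a smooth curve in $\mathcal O$ with $Z(0)=Z$. Then
$$\frac{d}{dt}\Big|_{t=0}\beta_{Z(t)}(X,H)=2\,{\rm Re}\tr(Z'(0)^*XZH)$$
must vanish. Otherwise, bordering a maximal nonzero minor of $\beta_Z$ by $X$ and $H$ would give a larger nonzero minor for small $t\ne0$. (This is the argument of Flanders \cite{Fl}.)

So $XZH$ is normal to $\cM_4^\circ$, that is, $XZH=YZ$ with $Y\in\cL_h$. Since $Z^*YZ=Z^*XZH=0$, we have $Y\in K$. Thus the nonzero real space $KZ$ is invariant under right multiplication by $H$, which is a self-adjoint operator. Hence $XZH=\lambda XZ$ for some real $\lambda$ and some nonzero $X\in K$. As $H$ has simple eigenvalues, $\rank(XZ)\le1$, a contradiction.
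\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{crit}, the bounds are necessary and the rank $k_0$ occurs. Let $k_0<k\le\sqrt N$.

\medskip\noindent{\bf Case 1.} Suppose $p=k=2$. Then $k_0=1$, so we may assume that $\sigma_1=\sigma_2=\diag(\lambda_1,\dots,\lambda_n)$.

If this matrix is not scalar, say $\lambda_1\ne\lambda_2$, apply Proposition \ref{kn} to the normalized leading $2\times2$ blocks. After rescaling, we get a matrix with two columns in $\IC^2\otimes\IC^2$, with no relation, and with both reduced matrices equal to $\diag(\lambda_1,\lambda_2)$. Add $\sum_{j\ge3}\sqrt{\lambda_j}\,e_j\otimes e_j$ to its first column. The result $Z$ lies in $\cM_2$. The leading $2\times2$ blocks of the reduced matrices of $ZHZ^*$ have not changed, so $Z$ has no relation.

If $\sigma_1=\sigma_2=I_n/n$, we reduce to diagonal channels, which were studied in \cite{LS}. Regard the columns of $\sqrt n\,Z$ as $n\times n$ matrices $A_1,A_2$. Then $Z\in\cM_2$ means that
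$$A_1A_1^*+A_2A_2^*=A_1^*A_1+A_2^*A_2=I_n.$$
After applying a unitary matrix in $G$, we may assume that $A_1$ is positive semidefinite. Then $A_2$ is normal and commutes with $A_1$, so we may assume that both are diagonal. The row vectors $v_j=((A_1)_{jj},(A_2)_{jj})$ are arbitrary unit vectors, and a nonzero $H\in H_2$ is a relation exactly when $v_jHv_j^*=0$ for all $j$. Since $\dim H_2=4$, the $v_j$ can be chosen to admit no relation if and only if $n\ge4$. This gives the two exceptions.

\medskip
In the remaining cases, $\cM_k^\circ\ne\emptyset$ by Theorem \ref{regular}, and $k\ge3$ if $p=2$. By Proposition \ref{A}(a), we may assume that
\begin{equation}\label{range}
2n^2-N<k^2\le N.
\end{equation}

\noindent{\bf Case 2.} Suppose $p=2$ and $m\le3$. By (\ref{range}), either $k=n$, or $(m,n,k)$ is $(3,4,3)$ or $(3,3,4)$. These two triples are covered by Propositions \ref{A}(b) and \ref{334}. If $k=n$, then Proposition \ref{kn} applies unless $\sigma_1=\sigma_2=I_3/3$. For that pair we use the example of \cite{LS}. Let $Z$ have columns $(e_{j+1}\otimes e_{j+2}-e_{j+2}\otimes e_{j+1})/\sqrt6$, with indices modulo $3$. Both reduced matrices of $ZHZ^*$ equal $((\tr H)I_3-H^t)/6$, so $Z\in\cM_3$ and $Z$ has no relation.

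\medskip\noindent{\bf Case 3.} Suppose $p=2$ and $m\ge4$, so that $N\ge31$. By Propositions \ref{delta}(b) and \ref{B}, it suffices to show that $c=2n/m+1/n$ is at most $C_k$.

If $k>n$, then $c\le n/2+1/4<k/2\le C_k$. If $k=3$, we may assume that $m=n$ by Proposition \ref{A}(b). Then $c\le9/4<90/38\le C_3$.

Let $4\le k\le n$. By (\ref{range}), $n^2\le k^2+m^2-2$, and so $16n^2/m^2\le k^2+14$. For $k=4$, we even have $n\le m+1$, and so $16n^2/m^2\le k^2+9$. Also, $16n^2/m^2\le n^2$. Put $s=\min\{n^2-k^2,14\}$ if $k\ge5$, and $s=\min\{n^2-k^2,9\}$ if $k=4$. Then $N\ge k^2+s+15$, and
$$c\le\frac{\sqrt{k^2+s}}2+\frac1k\le\frac k2+\frac{s+4}{4k},\qquad C_k\ge\frac k2+\frac{k(s+15)}{2(2k^2+s+13)} .$$
Thus $c\le C_k$ provided that $(s+4)(s+13)\le22k^2$. This holds because $486\le550$ for $k\ge5$, and $286\le352$ for $k=4$.

\medskip\noindent{\bf Case 4.} Suppose $p\ge3$ and $m=4$, so that the dimensions are $(2,2,n)$ and $N=n^2+6$. By (\ref{range}), either $k=n$ or $\{k,n\}=\{2,3\}$. In the second situation, (\ref{eps}) follows from Lemma \ref{small}(b) or (c). If $k=n$, then Proposition \ref{kn} applies unless $n=2$ and two of the reduced states equal $I_2/2$. In that event, take a maximally entangled pure state of those two systems, tensored with the third reduced state. This state has rank $2$, and the third reduced matrix excludes any relation.

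\medskip\noindent{\bf Case 5.} Suppose $p\ge3$ and $m\ge6$. We show that the constant $c$ in Proposition \ref{delta}(a) is at most $C_k$. If $n=2$, then $p\ge4$, $N\ge13$, and $c=6p/2^p\le3/2\le C_k$.

Let $n\ge3$. Then $N\ge18$, so
\begin{equation}\label{C}
C_2\ge1.7,\qquad C_3\ge2.04,\qquad C_4\ge2.125,\qquad C_k\ge k/2 .
\end{equation}
Put $P=\sum_{i<p}n_i$ and $Q'=\sum_{i<p}n_i^2$. Since $m$ is a product of at least two factors $n_i\ge2$, we have $P\le m/2+2\le5m/6$ and $12\le Q'\le m^2/4+4$.

First suppose $n^2\le Q'$. Then
$$c=\frac{n+1}m+\sum_{i<p}\frac{n_i(n_i+1)}{nm}.$$
The first term is at most $0.7$. Indeed, $n=3$ if $m=6$, and otherwise $m\ge8$ and the term is at most $\sqrt{5/16}+1/8$. The $i$th term of the sum is at most $4n_i/(3m)$. So the sum is at most $\frac43(p-1)2^{2-p}\le1$ if $p\ge4$, and at most $8/9$ if $p=3$ and $n_1\ge3$. If $p=3$ and $n_1=2$, its two terms are at most $6/(nm)\le1/3$ and $2/3$. Hence $c\le1.7\le C_k$.

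Now suppose $n^2>Q'$, so that $n\ge4$. By (\ref{range}), $n^2\le k^2+Q'-p\le k^2+m^2/4+1$. Therefore
$$c=\frac{2n}m+\frac1m+\frac P{nm}\le\frac{\sqrt{k^2+10}}3+\frac16+\frac5{24} .$$
The right side is less than $1.63$, $1.83$ and $2.08$ for $k=2,3,4$, respectively, and less than $k/2$ for $k\ge5$. By (\ref{C}), $c\le C_k$.
\end{proof}

\section{Final remarks and further research}

Theorem \ref{main} answers the three questions of Section 1.
\begin{enumerate}
\item The Choi ranks of the extreme unital channels on $7\times7$ matrices are $1,\dots,9$.
\item There is an extreme point of rank $8$ in $\cS(I_4/4,I_7/7)$. The same is true for any two reduced states of ranks $4$ and $7$.
\item For $p\ge3$ maximally mixed qubits, the vector $(e_1^{\otimes p}+e_2^{\otimes p})/\sqrt2$ shows that $k_0=1$. So the ranks are $1,\dots,\lfloor\sqrt{3p+1}\rfloor$.
\end{enumerate}

The two exceptions disappear if we add a system whose state is not prescribed. Let $\tr_0$ denote the partial trace over this system. For $p=1$, the next result is the description of the ranks of extreme points in \cite[Section 3]{LPW}.

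\begin{theorem}
Let $p\ge1$ and $\ell\ge2$. The convex set $\{\rho\in D(\ell d):\tr_0(\rho)\in\cS\}$ has an extreme point of rank $k$ if and only if
$$\lceil k_0/\ell\rceil\le k\le\sqrt N .$$
\end{theorem}

\begin{proof}
The first two claims of Lemma \ref{crit} hold with $I_\ell\otimes\cL$ in place of $\cL$. Also, $\rank\tr_0(\rho)\le\ell\rank\rho$. So the bounds are necessary.

Conversely, suppose that $\cS$ has an extreme point $ZZ^*$ of rank $k'$, where $Z\in\cM_{k'}$ and $k\le k'\le\ell k$. Divide the columns of $Z$ into $k$ nonempty groups $z_{j1},z_{j2},\dots$, each of size at most $\ell$. Let $W$ have columns $w_j=\sum_ae_a\otimes z_{ja}$. Then $\tr_0(WW^*)=ZZ^*$, and $\tr_0(WHW^*)=ZH'Z^*$, where $H'$ has $H$ as a principal submatrix. So $W$ has no relation.

By Theorem \ref{main} and the reduction in Section 1, we can take $k'=\max\{k,k_0\}$ outside the two exceptional cases. For $(I_3/3,I_3/3)$ and $k=2$, take $k'=3$. For $(I_2/2,I_2/2)$ and $k=2$, take instead a maximally entangled pure state of the added system and the first qubit, tensored with $I_2/2$. Here the last reduced matrix excludes any relation.
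\end{proof}

Our results express the ranks of the extreme points in terms of $k_0$, which depends on the eigenvalues of the $\sigma_i$. It can be computed from the algorithm in \cite{LPW2} for $p=2$, and from Klyachko's inequalities \cite{Kl} in general. We have not given a closed formula for it. Moreover, our proof is mostly an existence argument, and it concerns only the reduced states of single systems. This leaves the following.

\begin{problem}
Construct explicit extreme unital channels of Choi rank $\lfloor\sqrt{2n^2-1}\rfloor$ for every $n\ge3$.
\end{problem}

\begin{problem}
Find the ranks of the extreme points when the prescribed reduced states belong to overlapping subsystems.
\end{problem}

The proof of Lemma \ref{type} works for any space $\cL$ that contains $I$ and is closed under adjoints. To use it for the last problem, one would need bounds on $\delta(r)$ and regular points of rank $k$.

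\end{document}
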